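# The sharp rate of confluence of geodesics in Liouville quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\gamma\in(0,2)$ we show that any two $\gamma$-LQG geodesics at Hausdorff distance at most $\varepsilon$ coincide, except within distance $C\varepsilon\log(1/\varepsilon)$ of their endpoints. This holds simultaneously for all geodesics in a bounded region, and the order $\varepsilon\log(1/\varepsilon)$ is optimal. The upper bound proves, in a stronger form, a conjecture of Bhatia and Kavvadias. We also prove a Gaussian tail bound for the number of points needed to meet all geodesics crossing an annulus.

## 1. Introduction

Fix $\gamma\in(0,2)$. Let $h$ be the whole-plane Gaussian free field (GFF), with circle averages $h_r(z)$ and $h_1(0)=0$. Let $D=D_h$ be its Liouville quantum gravity (LQG) metric. Geodesics are parametrized by length unless stated otherwise, and are identified with their ranges. We write $d_H$ for the $D$-Hausdorff distance, and $B_r(z)$, $A_{r,R}(z)$ for open Euclidean discs and annuli.

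We also use the one-sided distance of [MQ]. A geodesic $P$ has two sides $P^L,P^R$, viewed as prime ends of its complement. Let $d_P(x,y)$ be the infimal length of paths from $x$ to $y$ that avoid $P$ except at their ends. Then $d_H^1(P,P')$ is the smaller of the $d_P$-Hausdorff distances from $P'\setminus P$ to $P^L$ and to $P^R$. It dominates $d_H(P,P')$.

### Previous results

- Gwynne and Miller [GM1] proved that geodesics from a fixed point merge.
- Gwynne, Pfeffer and Sheffield [GPS, Theorem 1.2] proved the following for a *fixed* point $z$. Almost surely, every neighbourhood $U$ of $z$ contains a neighbourhood $U'$ of $z$ such that all geodesics from $U'$ to $\mathbb C\setminus U$ pass through one point.
- Bhatia and Kavvadias [BK] proved strong confluence for *all* geodesics, with no rate; see (F3) below. In [BK, Remark 3] they expect their argument to adapt to give a rate $\varepsilon^\beta$ for some $\beta\in(0,1)$. They conjecture the rate $\varepsilon^{1-o(1)}$ and note that it does not appear tractable by their methods.
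- For the Brownian map, which corresponds to $\gamma=\sqrt{8/3}$, Miller and Qian [MQ, Theorems 1.1 and 1.2] proved the rate $\varepsilon^{1-o(1)}$ when $d_H\le\varepsilon$. They proved the rate $\varepsilon\log(1/\varepsilon)$ under the stronger hypothesis $d_H^1\le\varepsilon$, and conjectured that this order is optimal.

### New results

**Theorem 1.** There are constants $0<c<C<\infty$, depending only on $\gamma$, such that almost surely the following hold.

**(a)** For every bounded $K\subset\mathbb C$ and all sufficiently small $\varepsilon>0$, put $\delta=C\varepsilon\log(1/\varepsilon)$. If $P:[0,T]\to K$ is a geodesic with $T\ge2\delta$, and $P'$ is a geodesic with $D(P(t),P')\le\varepsilon$ for all $t$, then
$$P([\delta,T-\delta])\subset P'.$$

**(b)** For every nonempty open $U$ and all sufficiently small $\varepsilon>0$, there are disjoint geodesics $P,P'\subset U$, each of length at least $c\varepsilon\log(1/\varepsilon)$, with
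$$d_H(P,P')\le d_H^1(P,P')\le\varepsilon .$$

Part (a) implies the conjecture of [BK]. Even at $\gamma=\sqrt{8/3}$ it improves the rate known for $d_H$. Part (b) is the optimality predicted in [MQ], proved here for the whole-plane field and every $\gamma$.

The next theorem extends [GPS, Theorem 1.2] to all points at once, and gives a quantitative version.

**Theorem 2.** There are constants $M,c,C\in(0,\infty)$, depending only on $\gamma$, such that the following hold.

**(a)** Almost surely, for every $z\in\mathbb C$ and every neighbourhood $U$ of $z$, there are a neighbourhood $U'\subset U$ of $z$ and a set of at most $M$ points of $U\setminus U'$ that meets every geodesic from $U'$ to $\mathbb C\setminus U$.

**(b)** Fix $z$, $r$ and $n$. With probability at least $1-Ce^{-cn^2}$, some set of at most $n$ points of $A_{r,2r}(z)$ meets every geodesic from $B_r(z)$ to $\mathbb C\setminus B_{2r}(z)$.

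**Method.** The qualitative theorem of [BK] is an input. It shows that the annulus around a square is "good" with probability close to one. We then prove a Peierls estimate that handles all scales at once (Section 3). It covers any geodesic by $O(\log(1/\varepsilon))$ squares that are good or negligibly small. A geodesic that stays $\varepsilon$-close to another without touching it spends time $O(\varepsilon)$ in each square (Section 4).

For the lower bound we build, at cost $e^{-O(n)}$, a tube of length of order $n$ and bounded width that carries two disjoint geodesics (Sections 5 and 6). Steering geodesics by adding functions to the field is a technique used in [GM3, GPS, BK].

## 2. Quoted results

Let $Q=2/\gamma+\gamma/2$ and $\xi=\gamma/d_\gamma$, where $d_\gamma$ is the dimension of $\gamma$-LQG. All $\sigma$-algebras are completed.

**(F1) Axioms** [GM3]. Let $g$ be $h$ plus a possibly random continuous function.

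- $D_g$ is a length metric inducing the Euclidean topology.
- For open $V$, the internal metric $D_g(\cdot,\cdot;V)$ is determined by $g|_V$.
- For continuous $f$, the $D_{g+f}$-length of a path is the integral of $e^{\xi f}$ against its $D_g$-length.
- For fixed $z$ and $r$, almost surely $D_g(z+ru,z+rv)=D_{g(z+r\cdot)+Q\log r}(u,v)$ for all $u,v$.

The field $h^{z,r}=h(z+r\cdot)-h_r(z)$ has the law of $h$, and the axioms give
$$D(z+ru,z+rv)=r^{\xi Q}e^{\xi h_r(z)}D_{h^{z,r}}(u,v).\tag{2.1}$$

**(F2) Regularity** [DFGPS, Theorem 1.7 and Lemma 3.8]. Almost surely, closed $D$-bounded sets are compact, so geodesics exist. There is $\chi=\chi(\gamma)>0$ such that almost surely, on each bounded set, $D(u,v)\le|u-v|^\chi$ whenever $|u-v|$ is small enough.

**(F3) Strong confluence** [BK, Theorem 2 and Proposition 5]. Almost surely, the following hold for every geodesic $P:[0,T]\to\mathbb C$.

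1. If geodesics $P_n$ converge to $P$ in Hausdorff distance, then the symmetric difference of $P_n$ and $P$ eventually lies in any given neighbourhood of $\{P(0),P(T)\}$.
2. For $0<s<t<T$, the path $P|_{[s,t]}$ is the only geodesic between its endpoints.

**(F4) Gaussian Brascamp–Lieb inequality** [CDP, Theorem 1(i)]. Let $X_1,\dots,X_n$ be jointly Gaussian centred vectors and let $p\ge1$. Suppose that $\operatorname{Var}\sum_i\langle a_i,X_i\rangle\le p\sum_i\operatorname{Var}\langle a_i,X_i\rangle$ for all vectors $a_i$. Then for all measurable $g_i\ge0$,
$$\mathbb E\prod_i g_i(X_i)\le\prod_i\big(\mathbb E\, g_i(X_i)^p\big)^{1/p}.$$

## 3. Tilings by good squares

Call an event *$V$-local* if it is determined by the variables $(h,\phi)$ with $\phi\in C_c^\infty(V)$ and $\int\phi=0$. The first lemma is related to the independence across concentric annuli in [GM2, Lemma 3.1], but allows arbitrary positions and sizes.

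**Lemma 3.1.** Let $V$ be a disc or a round annulus. There is $\Lambda=\Lambda(V)\ge1$ with the following property. If $V_1,\dots,V_n$ are translated and dilated copies of $V$, no point lies in more than $m$ of them, and $E_i$ is $V_i$-local, then
$$\mathbb P\Big(\bigcap_i E_i\Big)\le\prod_i\mathbb P(E_i)^{1/(\Lambda m)}.$$

*Proof.* Write $\|f\|_\nabla^2=\frac1{2\pi}\int|\nabla f|^2$. For mean-zero $\phi$, the standard deviation of $(h,\phi)$ is
$$s(\phi)=\sup\Big\{\int f\phi:\ f\in C_c^\infty(\mathbb C),\ \|f\|_\nabla\le1\Big\}.$$
Take such an $f$. The Poincaré inequality and the Sobolev extension theorem give a compactly supported $f_i\in H^1(\mathbb C)$ such that $f-f_i$ is constant on $V_i$ and $\int|\nabla f_i|^2\le\Lambda\int_{V_i}|\nabla f|^2$. The Dirichlet energy is scale invariant, so $\Lambda$ depends only on $V$. For mean-zero $\phi_i\in C_c^\infty(V_i)$,
$$\int f\sum_i\phi_i=\sum_i\int f_i\phi_i\le\sum_i\|f_i\|_\nabla\, s(\phi_i)\le\Big(\Lambda m\sum_i s(\phi_i)^2\Big)^{1/2}.$$

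So (F4) applies with $p=\Lambda m$, where $X_i$ lists $(h,\phi)$ for the first $k$ elements of a dense sequence of mean-zero test functions on $V_i$. Take $g_i=\mathbb P(E_i\mid X_i)$, so that $\mathbb E g_i^p\le\mathbb P(E_i)$. Let $k\to\infty$ and use martingale convergence. ∎

For a closed square $S$ with centre $z_S$ and side $r_S$, put $A(S)=A_{2r_S,7r_S}(z_S)$. Fix a square $S_0$. A *tree* is a finite set of dyadic subsquares of $S_0$ that contains all ancestors of its elements.

**Lemma 3.2.** There are universal constants $c_0>0$ and $m_0$ such that every tree $\mathcal T$ has a subset $\mathcal T'$ with $|\mathcal T'|\ge c_0|\mathcal T|$ for which no point lies in more than $m_0$ of the annuli $A(S)$, $S\in\mathcal T'$.

*Proof.* Call $S\in\mathcal T$ *crowded* if there is $S^*\in\mathcal T$ of side $r_S/256$ with $r_S<|z_{S^*}-z_S|<8r_S$. Let $\mathcal T'$ be the set of uncrowded squares.

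*Overlap.* Suppose $S,R\in\mathcal T$, $r_R\le r_S/256$, and $A(S)\cap A(R)\neq\emptyset$. The dyadic square of side $r_S/256$ containing $R$ lies in $\mathcal T$, and its centre is within $8r_S/256$ of $A(S)$. So $S$ is crowded. Hence the uncrowded squares whose annuli contain a given point have at most $8$ different sizes. There are at most $15^2$ of each size, so $m_0=8\cdot15^2$ works.

*Cardinality.* Say that $S\in\mathcal T$ has type I if some $R\in\mathcal T'$ satisfies $256^{-12}r_S\le r_R\le r_S$ and $|z_R-z_S|\le20r_S$. At most $97\cdot41^2\,|\mathcal T'|$ squares have type I. Say that the others have type II.

Starting from a type II square $S$, apply the following splitting for $12$ rounds. Given $R$ of side $r$, put $R_1=R^*$. Let $\hat R$ be the ancestor of $R_1$ of side $r$, and put $R_2=\hat R^*$. Replace $R$ by $R_1$ and $R_2$.

The centres of $R_1,\hat R,R_2$ are within $17r$ of $z_R$. So all squares encountered have centres within $17r_S\cdot\frac{256}{255}<20r_S$ of $z_S$. Since $S$ has type II, they are all crowded, and the procedure is well defined.

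We have $|z_{R_1}-z_{R_2}|>r-r/\sqrt2>r/4$. All squares later produced from $R_i$ have centres within $17r/255=r/15$ of $z_{R_i}$. So the two branches never produce the same square.

We obtain $2^{12}$ distinct squares of $\mathcal T$, of side $256^{-12}r_S$, with centres within $20r_S$ of $z_S$. A given square arises from at most $41^2$ squares $S$. Hence at most $41^2\,2^{-12}|\mathcal T|\le|\mathcal T|/2$ squares have type II, and the lemma follows. ∎

Suppose that each dyadic subsquare $S$ of $S_0$ is declared good or bad by an $A(S)$-local event. Let $\mathcal F$ be a deterministic finite set of squares. Starting from $S_0$, repeatedly subdivide every current square that is bad or belongs to $\mathcal F$. Let $\mathcal T(\mathcal F)$ be the set of squares that get subdivided.

**Proposition 3.3.** There are universal constants $p_0>0$ and $C_0$ such that, if every square is bad with probability at most $p_0$, then
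$$\mathbb P\big(|\mathcal T(\mathcal F)|\ge n\big)\le e^{-n}\qquad\text{for all integers } n\ge C_0|\mathcal F|.$$
In particular, the procedure almost surely ends with a tiling $\mathcal S(\mathcal F)$ of $S_0$ by $3|\mathcal T(\mathcal F)|+1$ good squares, none of which is in $\mathcal F$.

*Proof.* Take $C_0=2/c_0$. If $|\mathcal T(\mathcal F)|\ge n$, then $\mathcal T(\mathcal F)$ contains a tree of size $n$. There are at most $16^n$ such trees, since a tree is encoded by listing, in breadth-first order, which children of each vertex it contains.

For a fixed tree $\mathcal T$ of size $n$ to lie in $\mathcal T(\mathcal F)$, all squares of $\mathcal T'\setminus\mathcal F$ must be bad. There are at least $c_0n/2$ of them. By Lemmas 3.1 and 3.2 this has probability at most $p_0^{c_0n/(2\Lambda m_0)}$, which is at most $(16e)^{-n}$ for small $p_0$. ∎

## 4. The upper bounds

### Good squares

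Fix a square $S$ with centre $z$ and side $r$. Put
$$A^0=\overline{A_{4r,5r}(z)},\qquad A^1=A_{3r,6r}(z),\qquad D_S=D(\cdot,\cdot;A(S)).$$
An *$S$-geodesic* is a constant-speed $D_S$-geodesic $\eta:[0,1]\to A(S)$. A *crossing* is an $S$-geodesic in $A^0$ that joins the two boundary circles of $A^0$. Every $D$-geodesic contained in $A(S)$ is an $S$-geodesic after reparametrization. Define:

- $\rho=D_S(A^0,\partial A^1)$, which equals $D(A^0,\partial A^1)$;
- $\sigma$, the infimal length of a simple loop in $A^0$ surrounding $S$;
- $\kappa$, the infimum of $\max_\lambda D_S(\eta(\lambda),\eta'(\lambda))$ over crossings $\eta$ and $S$-geodesics $\eta'$ disjoint from $\eta$;
- $\nu$, the least cardinality of a subset of $A^0$ that meets every crossing.

These are universally measurable functions of $D_S$.

**Lemma 4.1.** Almost surely, $\rho,\kappa>0$ and $\sigma,\nu<\infty$.

*Proof.* The claims about $\rho$ and $\sigma$ hold because $D$ is a length metric inducing the Euclidean topology. For the same reason $A^0$ has finite $D_S$-diameter. By Arzelà–Ascoli, the crossings form a compact set in the uniform metric.

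Let $\eta$ be a crossing, and choose $\lambda\in(0,1]$ with $D_S(\eta(0),\eta(\lambda))<\rho/2$. Suppose that $S$-geodesics $\eta_n$ converge uniformly to $\eta$. For large $n$, the path $\eta_n|_{[0,\lambda]}$ has length less than $\rho/2$ and starts in $A^1$ at distance more than $\rho/2$ from $\partial A^1$. So it is a $D$-geodesic, and so is $\eta|_{[0,\lambda]}$. By (F3)(1), $\eta(\lambda/2)\in\eta_n$ for all large $n$.

Thus each crossing has a neighbourhood in which all $S$-geodesics share a point. A finite subcover of the set of crossings gives $\nu<\infty$. A Lebesgue number for this cover gives $\kappa>0$. ∎

Call $S$ **good** if
$$\sigma<M\min(\rho,\kappa)\qquad\text{and}\qquad\nu\le M.$$
By (F1) and (2.1), this event is $A(S)$-local and its probability does not depend on $S$. By Lemma 4.1 we can fix $M=M(\gamma)\ge1$ so that $S$ is bad with probability at most $p_0$.

Apply Proposition 3.3 with $S_0=[-J,J]^2$, $J\in\mathbb N$, and with $\mathcal F$ the set of all squares up to a given generation. This gives:
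$$\text{almost surely, every point of $\mathbb C$ lies in arbitrarily small good squares.}\tag{4.1}$$

**Lemma 4.2.** Let $S$ be good, and let $P$ be a geodesic with both endpoints outside $B_{7r}(z)$. Suppose that a geodesic $P'$ is disjoint from $P$ and that $D(x,P')\le\varepsilon$ for all $x\in P$. Then $P$ spends time at most $7M\varepsilon$ in $S$.

*Proof.* We may assume that $P$ meets $S$. Then $P$ contains a crossing $\eta$, which we parametrize by length on $[0,L]$. Choose $s,s'$ with $D(\eta(0),P'(s))\le\varepsilon$ and $D(\eta(L),P'(s'))\le\varepsilon$. Reversing $P'$ if necessary, assume $s\le s'$. Then $|s'-s-L|\le2\varepsilon$.

Given $t\in[0,L]$, choose $u$ with $D(\eta(t),P'(u))\le\varepsilon$. The triangle inequality gives
$$u\le s+t+2\varepsilon,\qquad u\ge s'-(L-t)-2\varepsilon\ge s+t-4\varepsilon .$$
Hence
$$D\big(\eta(t),P'(s+(s'-s)t/L)\big)\le7\varepsilon\qquad\text{for all } t\in[0,L].$$

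If $7\varepsilon<\rho$, then $P'([s,s'])\subset A^1$ and the same bound holds for $D_S$, so $\kappa\le7\varepsilon$. In every case $\min(\rho,\kappa)\le7\varepsilon$, and therefore $\sigma<7M\varepsilon$.

So a loop of length less than $7M\varepsilon$ separates $S$ from both endpoints of $P$. The path $P$ hits this loop before its first visit to $S$ and after its last. Since $P$ is a geodesic, these two hitting times differ by at most $7M\varepsilon$. ∎

### Proof of Theorem 1(a)

It suffices to treat $K=S_0=[-J,J]^2$ for each $J\in\mathbb N$. Squares of generation $m$ have side $r_m=2J\cdot2^{-m}$.

For two such squares $R,R'$, let $\mathcal F_{R,R'}$ consist of the squares $S$ of generation less than $m$ for which $B_{7r_S}(z_S)$ meets $R\cup R'$. Then $|\mathcal F_{R,R'}|\le2\cdot17^2m$, and there are $16^m$ pairs $(R,R')$. By Proposition 3.3 and Borel–Cantelli, there is a universal $C_1$ such that almost surely, for all large $m$,
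$$|\mathcal S(\mathcal F_{R,R'})|\le C_1m\qquad\text{for all } R,R' \text{ of generation } m.$$

Let $m$ be the least integer with $(2r_m)^\chi\le\varepsilon$. For small $\varepsilon$ we have $m\le(2/\chi)\log(1/\varepsilon)$. By (F2), every square of generation at least $m$ then has $D$-diameter at most $\varepsilon$.

First suppose that a geodesic $P\subset S_0$ stays within distance $\varepsilon$ of $P'$ and is disjoint from it. Choose $R,R'$ containing the endpoints of $P$, and consider the tiling $\mathcal S(\mathcal F_{R,R'})$. In a tile of generation at least $m$, the geodesic $P$ spends time at most $\varepsilon$. Every other tile is good and not in $\mathcal F_{R,R'}$, so Lemma 4.2 applies to it. The length of $P$ is therefore at most
$$\ell:=14MC_1\chi^{-1}\varepsilon\log(1/\varepsilon).$$

Now put $\delta=3\ell$ and let $P,P'$ be as in the theorem. The geodesics $P|_{[\ell,\delta]}$ and $P|_{[T-\delta,T-\ell]}$ have length $2\ell$, so both meet $P'$. Thus $P(s),P(t)\in P'$ for some $0<s\le\delta\le T-\delta\le t<T$. By (F3)(2), $P([s,t])\subset P'$. ∎

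### Proof of Theorem 2

(a) By (4.1), choose a good square $S\ni z$ with $B_{7r_S}(z_S)\subset U$. Put $U'=B_{3r_S}(z_S)$. Every geodesic from $U'$ to $\mathbb C\setminus U$ contains a crossing, and $\nu\le M$.

(b) By (2.1) we may take $z=0$ and $r=1$. Let $S_0=[-2,2]^2$, let $\mathcal F$ consist of the squares of generation at most $6$, and let $\mathcal S=\mathcal S(\mathcal F)$. Every tile has side at most $1/32$.

Let $n(u)$ be the number of tiles meeting $\partial B_u(0)$. Since $\sum_{S\in\mathcal S}r_S^2=16$, the Cauchy–Schwarz inequality gives
$$\int_{4/3}^{5/3}n(u)\,du\le\sqrt2\sum_{S\in\mathcal S}r_S\le4\sqrt{2|\mathcal S|}.$$
So $n(u)\le17\sqrt{|\mathcal S|}$ for some $u\in[4/3,5/3]$.

Each tile $S$ meeting this circle satisfies $B_{7r_S}(z_S)\subset A_{1,2}(0)$. A geodesic from $B_1(0)$ to $\mathbb C\setminus B_2(0)$ meets one of these tiles, and so contains a crossing for it. Hence $17M\sqrt{|\mathcal S|}$ points suffice. By Proposition 3.3, $|\mathcal S|$ has an exponential tail. ∎

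## 5. Two geodesics in a long thin tube

Write $(t,\theta)$ for the point $e^{-t+i\theta}$, and call $t$ its *level*. For an interval $I$, let $\mathcal C I$ be the set of points with level in $I$. *Block $k$* is $\mathcal C[k,k+1]$. Let $\Gamma$ be the circle at level $1$, and let $\mathbb D=B_1(0)$.

For a constant $C_2$, let $E_n$ be the event that both of the following hold.

- **(E1)** There are disjoint paths $P_+,P_-$ from level $1$ to level $n$, contained in $\mathcal C(1,n)$ apart from their ends. Each has length at least $n/C_2$ and is a shortest path from $\Gamma$ to its terminal point.
- **(E2)** For $1\le k<n$, block $k$ has $D(\cdot,\cdot;\mathbb D)$-diameter at most $C_2$, and its interior contains a loop around $0$ of length at most $C_2$.

This event is determined by $h|_{\mathbb D}$. The paths $P_\pm$ are $D$-geodesics.

**Proposition 5.1.** For $C_2=C_2(\gamma)$ large enough, $\mathbb P(E_n)\ge e^{-C_2n}$ for all $n\ge2$.

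We use the standard decomposition $h=X_t+h^\dagger(t,\theta)$. Here $X_t=h_{e^{-t}}(0)$ is a standard Brownian motion, independent of
$$h^\dagger(t,\theta)=\sum_{j\ge1}j^{-1/2}\big(\alpha_j(t)\cos j\theta+\alpha_j'(t)\sin j\theta\big).$$
The $\alpha_j,\alpha'_j$ are independent stationary Ornstein–Uhlenbeck processes with covariance $e^{-j|t-s|}$. This follows from the Fourier expansion of the covariance of $h$.

Put $Y_t=(\alpha_j(t),\alpha_j'(t))_{j\ge1}$ and $Z_k=(Y_{k+t})_{t\in[-1,2]}$. Then $(Z_k)$ is a stationary Markov chain. Let $\mu$ be the law of $Z_0$.

**Lemma 5.2.** There is $p_1>0$ such that, if $\mu(G)\ge1-p_1$, then $\mathbb P(Z_1,\dots,Z_N\in G)\ge2^{-N-1}$ for all $N$.

*Proof.* For an integer $T>3$, the Markov property shows that the mutual information of $Z_0$ and $Z_T$ equals that of $Y_2$ and $Y_{T-1}$. This is $-\sum_j\log(1-e^{-2j(T-3)})$, which tends to $0$ as $T\to\infty$. By Pinsker's inequality we can fix $T$ so that $\mathbb P_y(Z_T\in\cdot)$ is within total variation distance $0.1$ of $\mu$, for $y$ in a set of $\mu$-measure at least $0.9$.

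Take $p_1=1/(100T)$. By Markov's inequality, $\mathbb P_y(Z_1,\dots,Z_T\in G)\ge0.9$ for $y$ in a set of measure at least $0.9$. The intersection $\mathcal A$ of the two sets has measure at least $0.8$. For $y\in\mathcal A$,
$$\mathbb P_y(Z_1,\dots,Z_T\in G,\ Z_T\in\mathcal A)\ge0.6 .$$
Iterating gives the lower bound $0.8\cdot0.6^{\lceil N/T\rceil}$. ∎

### Proof of Proposition 5.1

We raise walls between two lanes of a regular tube. In each block we slow down the lane that is ahead, so that crossing a wall never pays.

**Step 1: a regular tube.** Let $H_\pm$ be the open upper and lower half-planes, and put $\Theta_\pm(s)=\{|\theta\mp\pi/2|\le s\}$. The *cores* are $K_\pm=\Theta_\pm(\pi/4)$. The *lanes* are $L_\pm=\Theta_\pm(\pi/4+\zeta)$, where $0<\zeta<\pi/12$. Put $x_k^\pm=(k,\pm\pi/2)$ and $V_k=\mathcal C(k-1,k+2)$.

Given $0<a\le b$, call block $k$ *regular* if the following hold for both signs.

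- **(R1)** Every path crossing $\mathcal C[k+\frac13,k+\frac23]$ has length at least $a$. So does every path from $\Theta_\pm(\pi/3)\cap\mathcal C[k,k+1]$ to $\mathbb R\cup\partial V_k$.
- **(R2)** Block $k$ has diameter at most $b$ in the internal metric of $V_k$. Its interior contains a loop around $0$ of length at most $b$.
- **(R3)** A path in $K_\pm\cap V_k$ of length at most $b$ joins $x_k^\pm$ to $x_{k+1}^\pm$.
- **(R4)** Every point of $L_\pm$ in block $k$ is joined to $x_k^\pm$ by a path in $H_\pm\cap V_k$. This path consists of a piece of length at most $a/100$, followed by a piece in $K_\pm$ of length at most $b$.

Let $D^\dagger$ be the metric of the field $h^\dagger+Qt$. It is obtained from $D$ by weighting lengths with $e^{\xi(Qt-X_t)}$. Consider the event that block $k$ is regular for $D^\dagger$, with all lower bounds doubled and all upper bounds halved. By (F1), this event has the form $\{Z_k\in G\}$, with $G$ independent of $k$.

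We arrange $\mu(G)\ge1-p_1$ by choosing the constants in the following order.

1. Choose $a$ so small that (R1) is very likely.
2. Choose $\zeta$ so small that, very likely, every point of $L_\pm$ in block $k$ is joined within $H_\pm\cap V_k$, at cost at most $a/200$, to the set $\Theta_\pm(\pi/4-\zeta)\cap\mathcal C[k,k+1]$. This is possible by uniform continuity.
3. The latter set is a compact subset of the interior of $K_\pm\cap V_k$, so it has finite internal diameter there. Hence (R2)–(R4) are very likely for large $b$.

Now put
$$\beta=b/a,\qquad W=100\beta^2,\qquad\Delta=2\beta b,\qquad N=n+\lceil Wb/a\rceil+1,$$
so that $aW=50\Delta$.

The event that $|X_t-Qt|\le\xi^{-1}\log2$ for all $t\in[0,N+2]$ has probability at least $e^{-CN}$, by Girsanov's theorem and the Brownian small-ball estimate. It is independent of $h^\dagger$. On this event, $D$-lengths and $D^\dagger$-lengths in $\mathcal C[0,N+2]$ agree within a factor $2$. With Lemma 5.2 this gives
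$$\mathbb P(\text{blocks }1,\dots,N\text{ are regular for }D)\ge e^{-C'N}.\tag{5.1}$$
In Steps 2 and 3 we work on the event in (5.1).

**Step 2: walls and brakes.** Fix a Lipschitz function $w(\theta)\in[1,W]$ that equals $1$ on the cores and $W$ off the lanes. On $\overline{H_\pm}\cap\mathcal C[1,N+1]$ put
$$\omega=\max\big(w(\theta),w_\pm(t)\big).$$
On each interval $[k,k+1]$, the function $w_\pm$ is either identically $1$ or a *brake*. A brake equals $1$ at the ends, equals $\beta$ on the middle third, and is linear in between. On $\mathcal C[0,1]$ and $\mathcal C[N+1,N+2]$, interpolate linearly in $t$ between $w(\theta)$ and $1$. Put $\omega=1$ elsewhere.

Thus $\omega$ is Lipschitz and $1\le\omega\le W$. We have $\omega\le\beta$ on the cores, and $\omega=W$ off the lanes in $\mathcal C[1,N+1]$. Let $f=\xi^{-1}\log\omega$. *In the rest of Steps 2 and 3, lengths are $D_{h+f}$-lengths.*

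Let $F_\pm(x)$ be the infimal length of a path in $H_\pm$ from $\Gamma$ to $x$. Let $\tau_\pm(k)$ be the infimum of $F_\pm$ over level $k$. It is nondecreasing in $k$ and depends on $\omega$ only through $\mathcal C[1,k]$. So we may choose the brakes successively, for $k=1,\dots,N$, by the following rule:

> In block $k$, put a brake only on the side with the smaller value of $\tau_\pm(k)$. In case of a tie, use the $+$ side.

Put $\ell_\pm(k)=F_\pm(x_k^\pm)$. For $1\le k\le N$, conditions (R3) and (R4) give
$$|\ell_\pm(k+1)-\ell_\pm(k)|\le\Delta/2,\qquad|F_\pm(x)-\ell_\pm(k)|\le\Delta\quad\text{for } x\in L_\pm\text{ in block }k.\tag{5.2}$$
The second bound also holds for $x\in\Gamma\cap H_\pm$ and $k=1$, where both terms vanish.

We claim that for $1\le k\le N$,
$$\tau_\pm(k)\le\ell_\pm(k)\le\tau_\pm(k)+2\Delta.\tag{5.3}$$
The first inequality is clear. For the second, take a path in $H_\pm\cap\mathcal C[1,k]$ from $\Gamma$ to level $k$. Suppose its last point in $L_\pm\cup\Gamma$ lies in block $j\le k$. After that point it crosses at least $k-j-1$ blocks with $\omega=W$. By (R1) and (5.2), its length is at least
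$$\ell_\pm(j)-\Delta+aW(k-j-1)_+\ge\ell_\pm(k)-2\Delta.$$
This proves (5.3).

Next we claim that for $1\le k\le N$,
$$|\tau_+(k)-\tau_-(k)|\le3\Delta.\tag{5.4}$$
Suppose $\tau_+(k)>\tau_-(k)$; the other case is symmetric. Let $j<k$ be the last index with $\tau_+(j)\le\tau_-(j)$. It exists because $\tau_\pm(1)=0$. In blocks $j+1,\dots,k$ the brake is on the $-$ side. Since $a\beta=b$, condition (R1) gives
$$\tau_-(k)\ge\tau_-(j)+(k-j-1)b.$$
Now concatenate the paths of (R3) on the $+$ side for blocks $j,\dots,k-1$. Each has length at most $\Delta/2$. All but the first two meet no brake, and so have length at most $b$. By (5.3),
$$\tau_+(k)\le\ell_+(k)\le\ell_+(j)+\Delta+(k-j-1)b\le\tau_+(j)+3\Delta+(k-j-1)b.$$
Subtracting the two bounds proves (5.4).

Let $\Sigma=\Gamma\cup\big((L_+\cup L_-)\cap\mathcal C[1,N]\big)$. Define $F$ on $\Sigma$ by $F=F_\pm$ on $L_\pm$ and $F=0$ on $\Gamma$. By (5.3) and (5.4), $|\ell_+(k)-\ell_-(k)|\le5\Delta$. With (5.2) this gives
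$$|F(x)-F(y)|\le7\Delta(1+|k-j|)\qquad\text{for } x,y\in\Sigma\text{ in blocks } j,k.\tag{5.5}$$

**Step 3: shortest paths stay on their own side.** Let $P$ be a shortest path in $\mathbb C$ from $\Gamma$ to $x_n^+$. It meets $\Gamma$ only at its start. It does not reach level $N$: otherwise its part after first hitting level $n$ would have length at least $a(N-n)>Wb$, contradicting (R2).

Suppose that $P$ meets $\mathbb R$. Consider the excursions of $P$ away from $\Sigma$ that meet $\mathbb R$, with endpoints included. Each ends in a lane, and $\omega=W$ along it. Suppose such an excursion has endpoints $x,y$ in blocks $j,k$. By (R1) and (5.5), its length is at least
$$aW\max(1,|k-j|-1)\ge\tfrac{50}{3}\Delta(1+|k-j|)>|F(x)-F(y)|.$$
In particular there are finitely many such excursions, and by assumption there is at least one.

Each remaining piece of $P$ lies in one half-plane $H_\pm$ and has its endpoints in $\Sigma$. By the definition of $F_\pm$, its length is at least the increment of $F$ along it. Summing over all pieces, $P$ is strictly longer than $F_+(x_n^+)$. This contradicts the minimality of $P$.

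So $P\subset H_+$. Let $P_+$ be $P$ stopped when it first hits level $n$, and define $P_-\subset H_-$ in the same way. These paths are disjoint, and each has length at least $a(n-1)$. By (R2), condition (E2) holds with constant $Wb$. Thus $h+f\in E_n$ whenever $C_2\ge\max(2/a,Wb)$.

**Step 4: the cost.** The function $f$ belongs to a deterministic family of $2^N$ functions. Each is Lipschitz and vanishes outside $\mathbb D$. Computing in the conformal coordinates $(t,\theta)$, each satisfies $\|f\|_\nabla^2\le C''N$.

By (5.1), some deterministic member $f$ of the family satisfies $\mathbb P(h+f\in E_n)\ge2^{-N}e^{-C'N}$. The Cameron–Martin theorem and the Cauchy–Schwarz inequality give
$$\mathbb P(h+f\in E_n)\le\mathbb P(E_n)^{1/2}e^{\|f\|_\nabla^2/2}.$$
Since $N=n+O(1)$, and $E_n$ increases with $C_2$, the proposition follows. ∎

## 6. The lower bound

On $E_n$, both paths $P_\pm$ visit every block $1,\dots,n-1$. So (E2) gives $d_H(P_+,P_-)\le C_2$. For the one-sided distance we need to move along the side of a geodesic without touching it.

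**Lemma 6.1.** Almost surely, for every geodesic $P:[0,T]\to\mathbb C$ and all $x\notin P$, $u\in(0,T)$ and $s\in[0,T]$,
$$d_P(x,P^L(s))\le d_P(x,P^L(u))+M|s-u|.$$

*Proof.* By symmetry assume $s<u$, and fix $t\in(u,T)$. Uniformize $(\mathbb C\cup\{\infty\})\setminus P$ by a disc. The map from the disc extends continuously to the boundary, and $P^L$ becomes a boundary arc parametrized by $[0,T]$.

Let $v\in(s,t)$. By (4.1), take a small good square containing $P(v)$, and a simple loop in its annulus $A^0$ that surrounds the square and has length less than $M\rho$. One of the arcs into which $P$ cuts this loop is a crosscut separating $P^L(v)$ from $\infty$.

As the square shrinks, this crosscut shrinks in the disc to the boundary point $v$. So for a small enough square its ends are $P^L(v')$ and $P^L(v'')$ with $s<v'<v<v''<t$. Both ends lie in $A^0$, so $v-v'\ge\rho$ and $v''-v\ge\rho$. The crosscut therefore has length at most $M(v''-v')/2$.

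From such intervals $(v',v'')$, choose a locally finite minimal cover of $(s,t)$. Each point lies in at most two of its intervals. Consecutive intervals have interlaced endpoints, so their crosscuts intersect. The union of the crosscuts thus contains a path from $P^L(s)$ to $P^L(t)$ that avoids $P$ except at its ends and has length at most $M(t-s)$.

If all squares are chosen small enough, this path separates $P^L(u)$ from $x$. It then meets every path from $x$ to $P^L(u)$ in the complement of $P$. Concatenate the two paths and let $t\downarrow u$. ∎

**Lemma 6.2.** Almost surely on $E_n$, we have $d_H^1(P_+,P_-)\le C_3:=(M+1)C_2$.

*Proof.* The paths $P_\pm$ cut the annulus $\mathcal C(1,n)$ into two quadrilaterals. Let $\Omega$ be the one adjacent to $P_+^L$. The loop of (E2) in block $k$ must cross $\Omega$. So it contains a path through $\Omega$, of length at most $C_2$, from some $y_k\in P_-$ to some $P_+^L(u_k)$.

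The paths $P_\pm$ are geodesics, and block $k$ has diameter at most $C_2$. So any point of $P_-$ in block $k$ is joined to $y_k$ along $P_-$ at cost at most $C_2$. Its $d_{P_+}$-distance to $P_+^L$ is therefore at most $2C_2$.

Likewise, if $P_+(s)$ lies in block $k$, then $|s-u_k|\le C_2$. Lemma 6.1 gives $d_{P_+}(y_k,P_+^L(s))\le(M+1)C_2$. ∎

### Proof of Theorem 1(b)

It suffices to treat a fixed open rational square $U$ whose closure misses the unit circle. For a large integer $m$, put
$$r=e^{-m},\qquad r'=r^{10},\qquad n=\lfloor m/(2C_2)\rfloor .$$
Then $\mathbb P(E_n)\ge r^{1/2}$ by Proposition 5.1.

Choose disjoint discs $B_r(z_{ij})\subset U$ for $1\le i,j\le q$, where $q\asymp1/r$. Let $E^{ij}$ be the event $E_n$ for the field $h^{z_{ij},r'}$. It is $B_{r'}(z_{ij})$-local.

By Lemma 3.1, the probability that some row $i$ contains no $j$ for which $E^{ij}$ occurs is at most $q(1-r^{1/2})^{q/\Lambda}$. Also $\operatorname{Var}h_r(z_{ij})=m+O(1)$, so
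$$\mathbb P\big(\max_{i,j}|h_r(z_{ij})|>3m\big)=O(e^{-2m}).$$
Both bounds are summable in $m$.

It remains to find a tube of the right size. Let $\mathcal G$ be generated by all the $h_r(z_{ij})$ and all $B_{r'}(z_{ij})$-local events. Put $N_{ij}=h_{r'}(z_{ij})-h_r(z_{ij})$. The covariance of $N_{ij}$ with $h(x)$ is
$$\log^+\frac{r}{\max(r',|x-z_{ij}|)} .$$
This function is constant on $B_{r'}(z_{ij})$ and vanishes outside $B_r(z_{ij})$. So the $N_{ij}$ are independent centred Gaussians of variance $9m$, and they are independent of $\mathcal G$.

Condition on $\mathcal G$, outside the two exceptional events above. In each row select one disc for which $E^{ij}$ occurs. For each selected disc, independently, the event $|h_{r'}(z_{ij})|\le1$ has conditional probability at least
$$\frac{2}{\sqrt{18\pi m}}\exp\Big(-\frac{(3m+1)^2}{18m}\Big)\ge r^{2/3}$$
for large $m$. All $q$ selected discs fail with probability at most $(1-r^{2/3})^q$, which is also summable.

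By Borel–Cantelli, almost surely for every large $m$ there is a disc for which $E^{ij}$ occurs and $|h_{r'}(z_{ij})|\le1$. By (2.1), distances there are those of $h^{z_{ij},r'}$, multiplied by a factor between $e^{-\xi}e^{-10\xi Qm}$ and $e^{\xi}e^{-10\xi Qm}$.

Put $\varepsilon_m=C_3e^{\xi}e^{-10\xi Qm}$. By (E1) and Lemma 6.2, $U$ contains two disjoint geodesics with $d_H^1\le\varepsilon_m$ and with lengths at least $c'm\varepsilon_m$, where $c'=c'(\gamma)>0$.

For $\varepsilon\in[\varepsilon_m,\varepsilon_{m-1})$, the quantity $m\varepsilon_m$ is comparable to $\varepsilon\log(1/\varepsilon)$, with constants depending only on $\gamma$. This proves the theorem. ∎

## References

- **[BK]** M. Bhatia, K. Kavvadias. Strong confluence of geodesics in Liouville quantum gravity. arXiv:2512.09219.
- **[CDP]** W.-K. Chen, N. Dafnis, G. Paouris. Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* 280 (2015). arXiv:1306.2410.
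- **[DFGPS]** J. Dubédat, H. Falconet, E. Gwynne, J. Pfeffer, X. Sun. Weak LQG metrics and Liouville first passage percolation. *Probab. Theory Related Fields* 178 (2020).
- **[GM1]** E. Gwynne, J. Miller. Confluence of geodesics in Liouville quantum gravity for $\gamma\in(0,2)$. *Ann. Probab.* 48 (2020).
- **[GM2]** E. Gwynne, J. Miller. Local metrics of the Gaussian free field. *Ann. Inst. Fourier* 70 (2020).
- **[GM3]** E. Gwynne, J. Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. *Invent. Math.* 223 (2021).
- **[GPS]** E. Gwynne, J. Pfeffer, S. Sheffield. Geodesics and metric ball boundaries in Liouville quantum gravity. arXiv:2010.07889.
- **[MQ]** J. Miller, W. Qian. Geodesics in the Brownian map: strong confluence and geometric structure. arXiv:2008.02242.
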